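\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\wt}{\mathop{\rm wt}\nolimits}
\newcommand{\cl}{\mathop{\rm cl}\nolimits}
\newcommand{\ext}{\mathop{\rm ext}\nolimits}
\newcommand{\Deg}{\mathop{\rm Deg}\nolimits}
\newcommand{\vpi}{\varpi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bi}{{\bf i}}
\newcommand{\bzero}{{\bf 0}}
\newcommand{\fin}[1]{\overset{\circ}{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}

\numberwithin{equation}{subsection}
\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}
{-3.5ex plus -1ex minus -.2ex}{1.0ex plus .2ex}{\large\bf}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}
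{2.5ex plus 1ex minus .2ex}{-1em}{\bf}}
\makeatother

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}

\begin{document}
\setlength{\baselineskip}{17pt}

\title{{\Large\bf A short proof that the degree of a level-zero \\
Lakshmibai-Seshadri path is its energy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naito and Sagaki identified the energy function on a tensor product of
level-zero fundamental crystals with the degree function on
Lakshmibai-Seshadri paths. We give a short proof of their theorem, for
every affine type, by comparing the two functions across a single edge
of the crystal graph.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

The one-dimensional sums of solvable lattice models are generating
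functions of a statistic, the energy, on tensor products of finite
affine crystals (see \cite{KMN}, \cite{HKOTY}, \cite{HKOTT}). The
energy is defined recursively, by means of combinatorial $R$-matrices.
For the crystals of level-zero fundamental representations, Naito and
Sagaki \cite{NS} showed that it can be read off from a single
Lakshmibai-Seshadri path (LS path for short). Our aim is a short and
direct proof of their result.

Here is the statement; all definitions are recalled in the text. Let
$\Fg$ be an affine Lie algebra, twisted or not, with level-zero
fundamental weights $\vpi_{i}$, $i \in I_{0}$. For a sequence
$\bi=(i_{1},\dots,i_{n})$ in $I_{0}$, put
$\lambda=\vpi_{i_{1}}+\cdots+\vpi_{i_{n}}$. The LS paths of shape
$\lambda$, taken modulo the null root $\delta$, form a finite crystal
$\BB(\lambda)_{\cl}$, and there is a unique isomorphism
\begin{equation*}
\Psi_{\bi}:\BB(\lambda)_{\cl} \stackrel{\sim}{\rightarrow}
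\BB_{\bi}:=\BB(\vpi_{i_{1}})_{\cl} \otimes \cdots \otimes
\BB(\vpi_{i_{n}})_{\cl}.
\end{equation*}
The left-hand side carries the degree function $\Deg_{\lambda}$, which
records the coefficient of $\delta$ in the endpoint of a normalized
lift of a path. The right-hand side carries the energy function
$D_{\bi}$.

\begin{ithm}[{\cite[Theorem~4.1.1]{NS}}] \label{ithm:main}
For every sequence $\bi$ and every $\eta \in \BB(\lambda)_{\cl}$,
\begin{equation*}
\Deg_{\lambda}(\eta)=D_{\bi}(\Psi_{\bi}(\eta))-D_{\bi}^{\ext},
\end{equation*}
where $D_{\bi}^{\ext}$ is the constant given by \eqref{eq:Dext}.
\end{ithm}

The only earlier proof known to us is the original one; the later
formulas for the energy in terms of the quantum Bruhat graph
\cite{LNSSS} rely on it. That proof joins each classically highest
element to the straight line by a sequence of operators
$e_{j}^{\max}$ subject to a sign condition. The sequence is found by
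two descending inductions, after passing to a strictly dominant shape
(\cite[\S\S4.2 and 4.3]{NS}). The boundary terms of $D_{\bi}$ are then
handled with the order on $W\vpi_{i}$, the classification of the
connected components of $\BB(\lambda)$, and a description of
$\BB(2\vpi_{i})$ by concatenations (\cite[\S\S3.1 and 4.5]{NS}).

We need none of these steps. We check that both sides of
Theorem~\ref{ithm:main} change by the same amount along \emph{every}
edge of the crystal graph, so that no route through the graph has to
be chosen. Two observations make this possible.
\begin{itemize}
\item[(a)] A raising operator $e_{j}$ changes the initial direction of
the first factor of a tensor product $b$ exactly when $\ve_{j}(b)=1$
and this direction is negative on the coroot $h_{j}$
(Lemma~\ref{lem:first}). The condition $\ve_{j}(b)=1$ is preserved by
isomorphisms.
\item[(b)] In a finite connected crystal of level zero, one may argue
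by induction using raising operators only (Lemma~\ref{lem:ind}). This
is seen by adding up weights.
\end{itemize}
Together they show that the initial direction of $\eta$ determines the
initial direction of each factor of $\Psi_{\bi}(\eta)$, once that
factor has been moved to the front (Proposition~\ref{prop:key}). The
rest is a telescoping sum and, for the boundary terms, a check of two
cases. Apart from basic facts on roots and paths, we quote only
Theorems~\ref{thm:tpd}, \ref{thm:H} and \ref{thm:lift}. These precede
\cite{NS}, and they are what makes $\Psi_{\bi}$, $D_{\bi}$ and
$\Deg_{\lambda}$ well defined.

Several ingredients have antecedents. The division of
Theorem~\ref{ithm:main} into Theorems~\ref{thm:step1} and
\ref{thm:step2} is taken from \cite{NS}. The behavior of initial
directions under root operators goes back to Littelmann
\cite[\S5]{L1}, and the resulting recursion for the degree is
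\cite[Lemma~3.2.1]{NS}; we prove the forms that we use. Following the
energy along $0$-arrows is a standard technique; see, for example,
Schilling and Tingley \cite[\S7]{ST}, who compare it with the grading
of a Demazure crystal. For simple crystals, (b) is familiar from the
arguments with extremal elements in \cite[\S1]{AK}, and we do not
claim the statement as new. Proposition~\ref{prop:key} is a level-zero
analogue of the computation of keys by $R$-matrices, due to Lascoux
and Sch\"utzenberger in type $A$ and to Jacon and Lecouvey
\cite[\S3.1]{JL} for highest weight crystals. In untwisted types,
Naito, Nomoto and Sagaki \cite{NNS} study final directions and degrees
under the tensor product decomposition. Both \cite{JL} and \cite{NNS}
work with similarity maps of crystals, which are not used here.

Section~\ref{sec:pre} collects the notation and the background on
paths, $R$-matrices and local energy functions. In \S\ref{sec:deg} we
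define the degree and compute the effect of one raising operator on
it. In \S\ref{sec:main} we state Theorem~\ref{ithm:main} in full,
prove it, and record its consequence for one-dimensional sums.

\section{Preliminaries.}
\label{sec:pre}

\subsection{Affine Lie algebras.}
\label{subsec:affine}

Let $\Fg$ be an affine Lie algebra over $\BQ$ with Cartan subalgebra
$\Fh$. Its index set $I$ and the vertex $0 \in I$ are as in
\cite[\S4.8]{Kac}, and $I_{0}:=I \setminus \{0\}$. We write
$\alpha_{j}$, $h_{j}$, $\Lambda_{j}$, $r_{j}$ for the simple roots,
simple coroots, fundamental weights and simple reflections,
$\delta=\sum_{j}a_{j}\alpha_{j}$ for the null root, and
$c=\sum_{j}a_{j}^{\vee}h_{j}$ for the canonical central element; all
$a_{j}^{\vee}$ are positive. The scaling element $d \in \Fh$ satisfies
$\alpha_{j}(d)=\delta_{j,0}$ and $\Lambda_{j}(d)=0$. Let $W$ be the
Weyl group, $\fin{W}$ its subgroup generated by the $r_{j}$,
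$j \in I_{0}$, and $\cl$ the reduction of weights modulo $\BR\delta$.
A weight $\mu$ has level zero if $\mu(c)=0$. Put
\begin{equation*}
\vpi_{i}:=\Lambda_{i}-a_{i}^{\vee}\Lambda_{0} \quad (i \in I_{0}),
\qquad
P^{0}_{+}:=\sum_{i \in I_{0}}\BZ_{\ge 0}\vpi_{i}.
\end{equation*}
For $\lambda \in P^{0}_{+}$ we have $\cl(W\lambda)=\fin{W}\cl(\lambda)$
by \cite[\S6.5]{Kac}. Moreover, for fixed $w \in W$ and $j \in I$,
\begin{equation} \label{eq:sign}
\text{the integers $(w\vpi_{i})(h_{j})$, $i \in I_{0}$, are all
$\ge 0$ or all $\le 0$.}
\end{equation}
Indeed, modulo $\BQ\delta$ the real root $w^{-1}\alpha_{j}$ is a
positive multiple of a root $\beta$ of the finite root system with
basis $\{\alpha_{i}\}_{i \in I_{0}}$ (\cite[Proposition~6.3]{Kac}),
and $(w\vpi_{i})(h_{j})$ has the sign of the coefficient of
$\alpha_{i}$ in $\beta$.

\subsection{Crystals of LS paths.}
\label{subsec:LS}

In all crystals below, $\ve_{j}(b)$ and $\vp_{j}(b)$ are the numbers
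of times that $e_{j}$ and $f_{j}$ can be applied to $b$ without giving
$\bzero$. On $b_{1} \otimes b_{2}$, the operator $e_{j}$ acts on
$b_{1}$ if $\vp_{j}(b_{1}) \ge \ve_{j}(b_{2})$, and on $b_{2}$
otherwise. Thus
\begin{equation} \label{eq:tensor}
\ve_{j}(b_{1} \otimes b_{2})=\ve_{j}(b_{1})+
\max\bigl\{0,\,\ve_{j}(b_{2})-\vp_{j}(b_{1})\bigr\}.
\end{equation}
When $b$ and $j$ with $e_{j}b \ne \bzero$ have been fixed, we write
$\Delta F:=F(e_{j}b)-F(b)$ for any function $F$ on the crystal.

For $\lambda \in P^{0}_{+}$, let $\BB(\lambda)$ be the crystal of LS
paths of shape $\lambda$ (\cite[\S4]{L2}). Its elements are continuous,
piecewise linear maps
$\pi:[0,1] \rightarrow \BR \otimes_{\BQ} \Fh^{\ast}$ with $\pi(0)=0$
and with all directions $\pi'(t)$ in $W\lambda$; the weight of $\pi$
is $\pi(1)$. The first and the last direction are denoted by
$\iota(\pi)$ and $\kappa(\pi)$. The straight lines
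$\pi_{\nu}(t)=t\nu$, $\nu \in W\lambda$, belong to $\BB(\lambda)$.

We need only the following facts from \cite[\S\S1, 2 and
Lemma~4.5]{L2}. Fix $j \in I$, and put $p(t):=(\pi(t))(h_{j})$. The
local minima of $p$ are integers, and
\begin{equation} \label{eq:epsphi}
\ve_{j}(\pi)=-\min p, \qquad \vp_{j}(\pi)=p(1)-\min p.
\end{equation}
If $\ve_{j}(\pi) \ge 1$, put
\begin{equation} \label{eq:t}
t_{1}:=\min\bigl\{t \mid p(t)=\min p\bigr\}, \qquad
t_{0}:=\max\bigl\{t \le t_{1} \mid p(t)=1+\min p\bigr\}.
\end{equation}
Then $e_{j}\pi$ is obtained from $\pi$ by applying $r_{j}$ to the
directions on the interval $(t_{0},t_{1})$ and keeping the others. Its
endpoint is $\pi(1)+\alpha_{j}$.

Let $\BB(\lambda)_{\cl}$ be the set of the paths
$\cl(\pi):=\cl \circ \pi$, $\pi \in \BB(\lambda)$. Since $p$ depends
only on $\cl(\pi)$, the same rules make $\BB(\lambda)_{\cl}$ a crystal,
and $\cl$ commutes with the root operators. All its weights have level
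zero. We use $\iota$ and $\kappa$ for these paths too, and write
$\eta_{\mu}(t)=t\mu$ for $\mu \in \fin{W}\cl(\lambda)$.

\subsection{Tensor products and combinatorial $R$-matrices.}
\label{subsec:tpd}

Let $\bi=(i_{1},\dots,i_{n})$ be a sequence in $I_{0}$, and let
$\lambda$ and $\BB_{\bi}$ be as in the Introduction. The following
combines \cite[Propositions~3.4.1 and 3.4.2]{NSp},
\cite[Lemmas~1.9 and 1.10]{AK}, \cite[Theorem~3.2]{NSz} and
\cite[Proposition~10.6]{Kas}.

\begin{thm} \label{thm:tpd}
The crystal $\BB_{\bi}$ is finite and connected, and there is an
isomorphism of crystals
$\Psi_{\bi}:\BB(\lambda)_{\cl} \rightarrow \BB_{\bi}$.
\end{thm}

The endpoint of a path in $\BB(\lambda)_{\cl}$ is a convex combination
of its directions, and these lie on a Euclidean sphere through
$\cl(\lambda)$. Hence $\eta_{\cl(\lambda)}$ is the only element of
weight $\cl(\lambda)$, and so
\begin{equation*}
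\Psi_{\bi}(\eta_{\cl(\lambda)})=u_{\bi}:=
\eta_{\cl(\vpi_{i_{1}})} \otimes \cdots \otimes
\eta_{\cl(\vpi_{i_{n}})}.
\end{equation*}
By connectedness, $\Psi_{\bi}$ is unique. Therefore
$R:=\Psi_{(i',i)} \circ \Psi_{(i,i')}^{-1}$ is the only isomorphism
$\BB_{(i,i')} \rightarrow \BB_{(i',i)}$; it is called the
combinatorial $R$-matrix. It sends $u_{(i,i')}$ to $u_{(i',i)}$, and
it is the identity when $i=i'$.

\subsection{Local energy functions.}
\label{subsec:H}

Let $i,\,i' \in I_{0}$. The crystals $\BB(\vpi_{i})_{\cl}$ are those
of the level-zero fundamental representations (\cite{NSp}), so
\cite[\S11]{Kas} gives the following (see also \cite{KMN}).

\begin{thm} \label{thm:H}
There is a unique function $H_{i,i'}:\BB_{(i,i')} \rightarrow \BZ$
that vanishes at $u_{(i,i')}$ and satisfies, whenever
$e_{j}b \ne \bzero$,
\begin{equation*}
\Delta H_{i,i'}=
\begin{cases}
1 & \text{\rm if $j=0$ and $e_{0}$ acts on the left factor of both
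 $b$ and $R(b)$}, \\
-1 & \text{\rm if $j=0$ and $e_{0}$ acts on the right factor of both
 $b$ and $R(b)$}, \\
0 & \text{\rm otherwise}.
\end{cases}
\end{equation*}
\end{thm}

Let $\chi=1$ if $e_{j}$ acts on the right factor of $b$, let
$\ti{\chi}=1$ if $e_{j}$ acts on the left factor of $R(b)$, and let
each of them be $0$ otherwise. In all four cases the rule reads
\begin{equation} \label{eq:H}
\Delta H_{i,i'}=\delta_{j,0}(\ti{\chi}-\chi).
\end{equation}

\section{Degree functions.}
\label{sec:deg}

In this section $\lambda$ is an arbitrary element of $P^{0}_{+}$.

\subsection{Definition of the degree.}
\label{subsec:dfn}

Let $\BB_{0}(\lambda)$ be the connected component of $\pi_{\lambda}$
in $\BB(\lambda)$. By a \emph{lift} of $\eta \in \BB(\lambda)_{\cl}$
we mean a path $\pi \in \BB_{0}(\lambda)$ with $\cl(\pi)=\eta$.

\begin{thm}[{\cite[Lemma~4.2.3]{NSls}}] \label{thm:lift}
Every $\eta \in \BB(\lambda)_{\cl}$ has a lift, and any two lifts of
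$\eta$ differ by a path $t \mapsto tk\delta$ with $k \in \BZ$.
\end{thm}

Adding such a path adds $k\delta$ to each of $\iota(\pi)$,
$\kappa(\pi)$ and $\pi(1)$. Hence the numbers
\begin{equation} \label{eq:deg}
\Deg_{\lambda}(\eta):=\bigl(\iota(\pi)-\pi(1)\bigr)(d), \qquad
\Deg_{\lambda}^{\ast}(\eta):=\bigl(\pi(1)-\kappa(\pi)\bigr)(d)
\end{equation}
do not depend on the lift $\pi$. Both vanish at $\eta_{\cl(\lambda)}$.

The first number is the degree of \cite[\S3.1]{NS}. There one takes
the lift with
$\iota(\pi) \in \lambda-\sum_{i \in I_{0}}\BZ_{\ge 0}\alpha_{i}$,
writes $\pi(1)=\lambda-a_{0}^{-1}\beta+a_{0}^{-1}K\delta$ with
$\beta \in \sum_{i \in I_{0}}\BZ_{\ge 0}\alpha_{i}$, and defines the
degree to be $-K$. For that lift, $(\iota(\pi))(d)=0$ and
$(\pi(1))(d)=K$. The second number is the tail degree considered in
\cite{NNS} for untwisted types; we use it only in
\S\ref{subsec:step2}.

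\subsection{The effect of one raising operator.}
\label{subsec:ro}

For $x \in \BZ$, put $[x]_{-}:=\max\{0,-x\}$.

\begin{lem} \label{lem:ends}
Let $\eta \in \BB(\lambda)_{\cl}$ and $j \in I$. In {\rm(2)} and
{\rm(3)}, assume that $e_{j}\eta \ne \bzero$.

\noindent {\rm(1)}
If $\ve_{j}(\eta)=0$, then $\iota(\eta)(h_{j}) \ge 0$. If
$\vp_{j}(\eta)=0$, then $\kappa(\eta)(h_{j}) \le 0$.

\noindent {\rm(2)}
Put $m:=[\iota(\eta)(h_{j})]_{-}$ if $\ve_{j}(\eta)=1$, and $m:=0$
otherwise. Then
\begin{equation*}
\Delta\iota=m\cl(\alpha_{j}), \qquad
\Delta\Deg_{\lambda}=\delta_{j,0}(m-1).
\end{equation*}

\noindent {\rm(3)}
We have
\begin{equation*}
\Delta\kappa=m^{\ast}\cl(\alpha_{j}), \qquad
\Delta\Deg_{\lambda}^{\ast}=\delta_{j,0}(1-m^{\ast}),
\end{equation*}
where either $m^{\ast}=0$, or else $\vp_{j}(\eta)=0$ and
$m^{\ast}=-\kappa(\eta)(h_{j})>0$.
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:epsphi}. For the other parts, take a
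lift $\pi$ of $\eta$. Then $e_{j}\pi$ is a lift of $e_{j}\eta$, with
endpoint $\pi(1)+\alpha_{j}$. By \eqref{eq:deg}, it suffices to show
that $\iota(e_{j}\pi)=\iota(\pi)+m\alpha_{j}$ and
$\kappa(e_{j}\pi)=\kappa(\pi)+m^{\ast}\alpha_{j}$. Let $p$, $t_{0}$,
$t_{1}$ be as in \eqref{eq:t}.

The initial direction is reflected by $r_{j}$ if $t_{0}=0$, and is
kept otherwise. So we must show that $t_{0}=0$ if and only if
$\min p=-1$ and $p$ starts with a negative slope. If $t_{0}=0$, then
$\min p=-1$ and $p<0$ on $(0,t_{1}]$. Conversely, suppose that
$\min p=-1$ and that $p$ starts with a negative slope. If $t_{0}>0$,
then $p(0)=p(t_{0})=0$, so $p$ has a negative local minimum in
$(0,t_{0})$. It is an integer, hence equal to $-1$, and this
contradicts the choice of $t_{1}$.

The final direction is kept unless $t_{1}=1$, in which case it is
reflected. In that case $p$ attains its minimum only at $t=1$, so
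$\vp_{j}(\eta)=0$ and $\kappa(\eta)(h_{j})<0$.
\end{proof}

Part (2) extends to the first factor of a tensor product, with
$\ve_{j}$ of the \emph{whole} product in place of $\ve_{j}(\eta)$.

\begin{lem} \label{lem:first}
Let $\CB$ be a crystal, $b=\eta \otimes b' \in
\BB(\lambda)_{\cl} \otimes \CB$, and
$e_{j}b=\eta^{+} \otimes b'' \ne \bzero$. Put
$m:=[\iota(\eta)(h_{j})]_{-}$ if $\ve_{j}(b)=1$, and $m:=0$ otherwise.
Put $\chi:=1$ if $e_{j}$ acts on the factor $\eta$, and $\chi:=0$
otherwise. Then
\begin{equation*}
\iota(\eta^{+})-\iota(\eta)=m\cl(\alpha_{j}), \qquad
\Deg_{\lambda}(\eta^{+})-\Deg_{\lambda}(\eta)=\delta_{j,0}(m-\chi).
\end{equation*}
\end{lem}

\begin{proof}
If $\iota(\eta)(h_{j}) \ge 0$, then $m=0$. If $\iota(\eta)(h_{j})<0$,
then $\ve_{j}(\eta) \ge 1$ by Lemma~\ref{lem:ends}\,(1), so
\eqref{eq:tensor} shows that $\ve_{j}(b)=1$ if and only if $\chi=1$
and $\ve_{j}(\eta)=1$. In either case, $\chi=0$ implies $m=0$ and
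$\eta^{+}=\eta$, while for $\chi=1$ the assertion is
Lemma~\ref{lem:ends}\,(2).
\end{proof}

\section{Comparison of energy and degree.}
\label{sec:main}

\subsection{Main results.}
\label{subsec:main}

Fix a sequence $\bi=(i_{1},\dots,i_{n})$ in $I_{0}$, and put
$\lambda=\sum_{l}\vpi_{i_{l}}$. For $\eta \in \BB(\lambda)_{\cl}$,
write $b=\Psi_{\bi}(\eta)=\eta_{1} \otimes \cdots \otimes \eta_{n}$.
We move the $l$-th factor to the left, one step at a time. Put
$b_{l}^{(l)}:=b$, and for $k=l-1,\dots,1$ let $b_{l}^{(k)}$ be the
result of applying $R$ to the positions $k$, $k+1$ of $b_{l}^{(k+1)}$.
Let $\eta_{l}^{(k)} \in \BB(\vpi_{i_{l}})_{\cl}$ be the $k$-th factor
of $b_{l}^{(k)}$. Thus the pair to which $R$ is applied at this step
is $\eta_{k} \otimes \eta_{l}^{(k+1)}$, and each map
$\eta \mapsto b_{l}^{(k)}$ is an isomorphism of crystals.

For each $l$, choose any
$\eta_{l}^{\flat} \in \BB(\vpi_{i_{l}})_{\cl}$ with
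$f_{j}\eta_{l}^{\flat}=\bzero$ for all $j \in I_{0}$. The energy
function (\cite{HKOTY}, \cite{HKOTT}, \cite[\S4.1]{NS}) and its
normalizing constant are
\begin{align}
D_{\bi}(b) & :=\sum_{1 \le k<l \le n}
 H_{i_{k},i_{l}}(\eta_{k} \otimes \eta_{l}^{(k+1)})+
 \sum_{l=1}^{n}H_{i_{l},i_{l}}(\eta_{l}^{\flat} \otimes \eta_{l}^{(1)}),
 \label{eq:D} \\
D_{\bi}^{\ext} & :=\sum_{l=1}^{n}
 H_{i_{l},i_{l}}(\eta_{l}^{\flat} \otimes \eta_{\cl(\vpi_{i_{l}})}).
 \label{eq:Dext}
\end{align}

\begin{thm} \label{thm:main}
We have $\Deg_{\lambda}(\eta)=D_{\bi}(\Psi_{\bi}(\eta))-D_{\bi}^{\ext}$
for all $\eta \in \BB(\lambda)_{\cl}$.
\end{thm}

This is obtained by substituting the second of the next two identities
into the first.

\begin{thm} \label{thm:step1}
For all $\eta \in \BB(\lambda)_{\cl}$,
\begin{equation} \label{eq:step1}
\Deg_{\lambda}(\eta)=\sum_{1 \le k<l \le n}
 H_{i_{k},i_{l}}(\eta_{k} \otimes \eta_{l}^{(k+1)})+
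 \sum_{l=1}^{n}\Deg_{\vpi_{i_{l}}}(\eta_{l}^{(1)}).
\end{equation}
\end{thm}

\begin{thm} \label{thm:step2}
Let $i \in I_{0}$, and let $\eta^{\flat} \in \BB(\vpi_{i})_{\cl}$
satisfy $f_{j}\eta^{\flat}=\bzero$ for all $j \in I_{0}$. For all
$\eta \in \BB(\vpi_{i})_{\cl}$,
\begin{equation} \label{eq:step2}
\Deg_{\vpi_{i}}(\eta)=H_{i,i}(\eta^{\flat} \otimes \eta)-
H_{i,i}(\eta^{\flat} \otimes \eta_{\cl(\vpi_{i})}).
\end{equation}
\end{thm}

Theorem~\ref{thm:step1} is proved in
\S\S\ref{subsec:ind}--\ref{subsec:step1}, and Theorem~\ref{thm:step2},
independently, in \S\ref{subsec:step2}.

\subsection{Induction by raising operators.}
\label{subsec:ind}

\begin{lem} \label{lem:ind}
Let $\CB$ be a finite connected crystal whose weights have level zero.
If $S \subset \CB$ is nonempty and $e_{j}S \subset S \cup \{\bzero\}$
for all $j \in I$, then $S=\CB$.
\end{lem}

\begin{proof}
Put $\sigma:=\sum_{b \in S}\wt(b)$. The set $S$ meets a $j$-string with
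$N+1$ elements in its top $k$ elements, for some $0 \le k \le N+1$.
These contribute
\begin{equation*}
\sum_{s=0}^{k-1}(N-2s)=k(N+1-k) \ge 0
\end{equation*}
to $\sigma(h_{j})$. Since
$\sum_{j}a_{j}^{\vee}\sigma(h_{j})=\sigma(c)=0$ and all
$a_{j}^{\vee}>0$, every such contribution is zero. Thus $S$ is a union
of whole $j$-strings for every $j$, and $S=\CB$ by connectedness.
\end{proof}

\subsection{Key proposition on initial directions.}
\label{subsec:key}

\begin{prop} \label{prop:key}
For every $\eta \in \BB(\lambda)_{\cl}$ there is $w \in W$ such that
\begin{equation*}
\iota(\eta)=w\cl(\lambda) \quad \text{and} \quad
\iota(\eta_{l}^{(1)})=w\cl(\vpi_{i_{l}}) \quad
\text{for all $1 \le l \le n$}.
\end{equation*}
\end{prop}

\begin{proof}
For $\eta=\eta_{\cl(\lambda)}$ we can take $w=1$, by
\S\ref{subsec:tpd}. By Lemma~\ref{lem:ind}, it remains to pass from
$\eta$, with its element $w$, to $e_{j}\eta \ne \bzero$. Apply
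Lemma~\ref{lem:ends}\,(2) to $\eta$ and Lemma~\ref{lem:first} to each
$b_{l}^{(1)}$, noting that $\ve_{j}(b_{l}^{(1)})=\ve_{j}(\eta)$.

If $\ve_{j}(\eta) \ge 2$, or if $(w\vpi_{i})(h_{j}) \ge 0$ for all
$i \in I_{0}$, then none of the $n+1$ initial directions changes, and
$w$ serves for $e_{j}\eta$. Otherwise $\ve_{j}(\eta)=1$ and, by
\eqref{eq:sign}, each of these directions $\mu$ has $\mu(h_{j}) \le 0$.
It is therefore replaced by
$\mu-\mu(h_{j})\cl(\alpha_{j})=r_{j}\mu$, and $r_{j}w$ serves for
$e_{j}\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:step1}.}
\label{subsec:step1}

Both sides of \eqref{eq:step1} vanish at $\eta_{\cl(\lambda)}$, and
$\BB(\lambda)_{\cl}$ is connected. So it suffices to fix $\eta$ and
$j$ with $e_{j}\eta \ne \bzero$, and to compare the increments of the
two sides.

Put $\chi_{l}^{(k)}:=1$ if $e_{j}$ acts on the $k$-th factor of
$b_{l}^{(k)}$, and $\chi_{l}^{(k)}:=0$ otherwise. For $k<l$ we have
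\begin{equation*}
\Delta H_{i_{k},i_{l}}(\eta_{k} \otimes \eta_{l}^{(k+1)})=
\delta_{j,0}\bigl(\chi_{l}^{(k)}-\chi_{l}^{(k+1)}\bigr).
\end{equation*}
Indeed, as $R$ is an isomorphism, $e_{j}$ acts within the positions
$k$, $k+1$ for both of $b_{l}^{(k+1)}$ and $b_{l}^{(k)}$, or for
neither. In the first case the formula is \eqref{eq:H}, and in the
second both sides are zero. Now sum over $k$ and $l$. Since $e_{j}$
acts on exactly one factor of $b$, we have $\sum_{l}\chi_{l}^{(l)}=1$,
and hence
\begin{equation} \label{eq:sumH}
\Delta\sum_{k<l}H_{i_{k},i_{l}}(\eta_{k} \otimes \eta_{l}^{(k+1)})=
\delta_{j,0}\Bigl(\sum_{l}\chi_{l}^{(1)}-1\Bigr).
\end{equation}

Take $w$ as in Proposition~\ref{prop:key}. If $\ve_{j}(\eta)=1$, put
$m:=[(w\lambda)(h_{j})]_{-}$ and
$m_{l}:=[(w\vpi_{i_{l}})(h_{j})]_{-}$; otherwise put $m:=0$ and
$m_{l}:=0$. Then $m=\sum_{l}m_{l}$ by \eqref{eq:sign}. Thus
Lemma~\ref{lem:first}, applied to each $b_{l}^{(1)}$, gives
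\begin{equation} \label{eq:sumDeg}
\Delta\sum_{l}\Deg_{\vpi_{i_{l}}}(\eta_{l}^{(1)})=
\delta_{j,0}\Bigl(m-\sum_{l}\chi_{l}^{(1)}\Bigr).
\end{equation}
The sum of \eqref{eq:sumH} and \eqref{eq:sumDeg} is
$\delta_{j,0}(m-1)$, which equals $\Delta\Deg_{\lambda}$ by
Lemma~\ref{lem:ends}\,(2). \qed

\subsection{Proof of Theorem~\ref{thm:step2}.}
\label{subsec:step2}

Fix $i \in I_{0}$, and drop the subscripts from $H_{i,i}$,
$\Deg_{\vpi_{i}}$ and $\Deg^{\ast}_{\vpi_{i}}$. Here $R$ is the
identity. So $\Delta H=\delta_{j,0}$ when $e_{j}$ acts on the left
factor, and $\Delta H=-\delta_{j,0}$ when it acts on the right one.
For $\mu,\,\nu \in \fin{W}\cl(\vpi_{i})$, put
$g(\mu,\nu):=H(\eta_{\mu} \otimes \eta_{\nu})$. Then
\begin{align}
g(r_{j}\mu,\nu) & =g(\mu,\nu)-\delta_{j,0}\,\mu(h_{j})
 && \text{if $\mu(h_{j})<0$ and $\nu(h_{j}) \ge 0$}, \label{eq:gL} \\
g(\mu,r_{j}\nu) & =g(\mu,\nu)+\delta_{j,0}\,\nu(h_{j})
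 && \text{if $\mu(h_{j}) \le 0$ and $\nu(h_{j})<0$}. \label{eq:gR}
\end{align}
To see \eqref{eq:gL}, let $N:=-\mu(h_{j})$. For $0 \le s \le N$, the
operator $e_{j}^{s}$ reflects $\eta_{\mu}$ on $(1-s/N,\,1)$, so
$e_{j}^{N}\eta_{\mu}=\eta_{r_{j}\mu}$. On
$\eta_{\mu} \otimes \eta_{\nu}$ all $N$ steps act on the left factor,
because $\ve_{j}(\eta_{\nu})=0$. Likewise, in \eqref{eq:gR} we have
$\vp_{j}(\eta_{\mu})=0$, so the first $-\nu(h_{j})$ steps act on the
right factor and turn it into $\eta_{r_{j}\nu}$.

\begin{prop} \label{prop:glue}
For all $\eta_{1},\,\eta_{2} \in \BB(\vpi_{i})_{\cl}$,
\begin{equation} \label{eq:glue}
H(\eta_{1} \otimes \eta_{2})=\Deg^{\ast}(\eta_{1})+
g\bigl(\kappa(\eta_{1}),\iota(\eta_{2})\bigr)+\Deg(\eta_{2}).
\end{equation}
\end{prop}

\begin{proof}
Both sides vanish at $u_{(i,i)}$, and $\BB_{(i,i)}$ is connected, so
we again compare increments. Let
$e_{j}(\eta_{1} \otimes \eta_{2}) \ne \bzero$, and put
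$\mu:=\kappa(\eta_{1})$, $\nu:=\iota(\eta_{2})$.

Suppose that $e_{j}$ acts on $\eta_{1}$, and let $m^{\ast}$ be as in
Lemma~\ref{lem:ends}\,(3). If $m^{\ast}>0$, then
$\mu(h_{j})=-m^{\ast}$ and
$\ve_{j}(\eta_{2}) \le \vp_{j}(\eta_{1})=0$, so $\nu(h_{j}) \ge 0$ by
Lemma~\ref{lem:ends}\,(1). Thus \eqref{eq:gL} shows that the middle
term changes by $\delta_{j,0}m^{\ast}$. This is trivially true for
$m^{\ast}=0$ as well. The right-hand side of \eqref{eq:glue} therefore
changes by
$\delta_{j,0}(1-m^{\ast})+\delta_{j,0}m^{\ast}=\delta_{j,0}=\Delta H$.

Suppose that $e_{j}$ acts on $\eta_{2}$, and let $m$ be as in
Lemma~\ref{lem:ends}\,(2). If $m>0$, then $\nu(h_{j})=-m$ and
$\vp_{j}(\eta_{1})<\ve_{j}(\eta_{2})=1$, so $\mu(h_{j}) \le 0$ by
Lemma~\ref{lem:ends}\,(1). Thus \eqref{eq:gR} shows that the middle
term changes by $-\delta_{j,0}m$, which is also true for $m=0$. The
right-hand side changes by
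$-\delta_{j,0}m+\delta_{j,0}(m-1)=-\delta_{j,0}=\Delta H$.
\end{proof}

Now let $\mu:=\kappa(\eta^{\flat})$. By Lemma~\ref{lem:ends}\,(1),
$\mu(h_{j}) \le 0$ for all $j \in I_{0}$. Hence
$g(\mu,r_{j}\nu)=g(\mu,\nu)$ for all $\nu$ and all $j \in I_{0}$:
this is trivial if $\nu(h_{j})=0$, and otherwise it is \eqref{eq:gR}
for $\nu$ or for $r_{j}\nu$. So $g(\mu,\cdot\,)$ is constant on
$\fin{W}\cl(\vpi_{i})$. By \eqref{eq:glue}, the difference
$H(\eta^{\flat} \otimes \eta)-\Deg(\eta)$ is then independent of
$\eta$. Evaluating it at $\eta=\eta_{\cl(\vpi_{i})}$ gives
\eqref{eq:step2}. This proves Theorem~\ref{thm:step2}, and with it
Theorem~\ref{thm:main}. \qed

\subsection{Consequence for one-dimensional sums.}
\label{subsec:1dsum}

For $\mu \in \cl(P^{0}_{+})$, the classically restricted
one-dimensional sum $X(\BB_{\bi},\mu;q)$ is the sum of
$q^{D_{\bi}(b)}$ over the elements $b \in \BB_{\bi}$ of weight $\mu$
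that are killed by all $e_{j}$, $j \in I_{0}$. Transporting this sum
by $\Psi_{\bi}$ and using Theorem~\ref{thm:main}, we recover
\cite[Corollary~4.6.1]{NS}.

\begin{cor}
For every $\mu \in \cl(P^{0}_{+})$,
\begin{equation*}
X(\BB_{\bi},\mu;q)=q^{D_{\bi}^{\ext}}
\sum_{\substack{\eta \in \BB(\lambda)_{\cl},\ \eta(1)=\mu \\
 e_{j}\eta=\bzero \ (j \in I_{0})}} q^{\Deg_{\lambda}(\eta)}.
\end{equation*}
\end{cor}

{\small
\setlength{\baselineskip}{14pt}
}

\end{document}
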